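\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}

\title{Every closed surface has a mixing diffeomorphism with positive entropy and nowhere dense periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every closed connected surface we construct a topologically mixing $C^\infty$ diffeomorphism with positive entropy for which an open dense set has measure zero for all invariant probabilities. Its periodic points are nowhere dense, and so is the support of its unique measure of maximal entropy.

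In the opposite direction, we prove that the invariant manifolds of a saddle with a transverse homoclinic point are dense for every transitive surface diffeomorphism. It follows that periodic points are dense whenever a transitive surface diffeomorphism has a hyperbolic SRB measure.
\end{abstract}

\section{Introduction}

One of the first things to ask about a chaotic system is where its periodic points are. In the classical settings, topological mixing settles the matter. Bowen \cite{Bo71} showed that a mixing hyperbolic basic set has the specification property, and that its periodic points equidistribute to a measure of maximal entropy with full support. Blokh \cite{Bl83} obtained specification for every mixing interval map, with no hyperbolicity assumption. In both cases every open set contains periodic points.

Without uniform hyperbolicity, the main tool is Katok's closing lemma \cite{Ka80}. Oliveira \cite{Ol10} gave a quantitative form of it for expanding measures of maps that are strongly transitive on the support of the measure. This is the \emph{nonuniform specification property}: a typical orbit segment of length $n$ is shadowed by a periodic orbit of period $n+o(n)$. Oliveira and Tian \cite{OT11} proved the same property for all ergodic hyperbolic measures of $C^{1+\alpha}$ diffeomorphisms. These theorems produce periodic points near the support of a measure. They leave open whether, for a transitive system, the periodic points fill the phase space.

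Smooth surface diffeomorphisms with positive entropy are the natural test case. A surface homeomorphism with positive entropy can be minimal \cite{Re81}. In dimension three, the product of an Anosov map and an irrational rotation is transitive and has no periodic points. On a surface, however, every ergodic measure with positive entropy of a smooth diffeomorphism is hyperbolic, and almost all of Bowen's picture has been recovered. If $f$ is $C^\infty$ and transitive, with positive entropy, then it has a unique measure of maximal entropy, whose support is a homoclinic class; this is due to Buzzi, Crovisier and Sarig \cite{BCS22}. Periodic orbits with exponents bounded away from zero equidistribute to this measure \cite{Bu20}. Recent work adds a prime orbit theorem \cite{LiT26}, uniqueness in class $C^{1+\alpha}$ \cite{LT26}, and full support for a monotone factor in pseudo-Anosov isotopy classes \cite{CGLT26}.

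The part of Bowen's picture that remains is the density of periodic points, together with the full support of the maximal measure. To our knowledge neither a proof nor a counterexample was known. We show that both properties fail.

\begin{maintheorem}\label{t1}
Let $M$ be a closed connected surface and $D\subset M$ a smoothly embedded closed disc. There is a $C^\infty$ diffeomorphism $f$ of $M$ such that
\begin{enumerate}
\item $f$ is topologically mixing and has positive topological entropy;
\item $\mu(D)=0$ for every $f$-invariant probability $\mu$. In particular, $D$ contains no periodic point.
\end{enumerate}
\end{maintheorem}

On the sphere, for instance, all the periodic points of a mixing diffeomorphism with positive entropy can lie in an arbitrarily small disc. On the torus the examples can be taken arbitrarily $C^\infty$-close to Anosov diffeomorphisms (Remark~\ref{r.anosov}).

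\begin{corollary}\label{c1}
For $f$ as in Theorem~\ref{t1}, one compact nowhere dense set contains all periodic points and the supports of all invariant probabilities. The unique measure of maximal entropy is Bernoulli and has the nonuniform specification property, but its support is nowhere dense.
\end{corollary}

Taking the suspension gives a transitive nonsingular $C^\infty$ flow on a closed $3$-manifold with positive entropy and nowhere dense closed orbits.

Our examples have a saddle whose stable and unstable manifolds are both dense, but do not cross transversally in $D$. The second theorem shows that density of these manifolds is forced.

\begin{maintheorem}\label{t2}
Let $f$ be a transitive $C^1$ diffeomorphism of a closed connected surface, and let $\cO$ be a hyperbolic periodic orbit with a transverse homoclinic point. Then $W^s(\cO)$ and $W^u(\cO)$ are dense.
\end{maintheorem}

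This gives a broad class of systems in which Bowen's picture does hold.

\begin{corollary}\label{c2}
Let $f$ be a transitive $C^2$ diffeomorphism of a closed connected surface $M$ with a hyperbolic SRB measure $\mu$. Then $\supp\mu=M$ and $M$ is a homoclinic class, so hyperbolic periodic points are dense. If $f$ is $C^\infty$, its measure of maximal entropy has full support.

This applies to every transitive $C^2$ diffeomorphism that preserves a smooth area with positive metric entropy.
\end{corollary}

We do not know what happens for area-preserving maps with zero metric entropy, or for real-analytic maps.

Let us describe the proof of Theorem~\ref{t1}. We start with a diffeomorphism for which an open dense set of orbits comes out of one very flat segment of fixed points and falls into another. An orbit that approaches such a segment moves so slowly that a $C^\infty$-small perturbation can steer it along any prescribed path. We steer it onto the closure of the stable manifold of a saddle, along a path made of points that come from the repelling segment. This creates no new recurrence. Repeating the operation, for the map and for its inverse, makes both invariant manifolds of the saddle dense.

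Several ingredients are classical. The starting map combines Smale's derived-from-Anosov surgery \cite{Sm67} with Katok's slowing down and his passage from the torus to other surfaces \cite{Ka79}. We control it by a quadratic form, following Lewowicz \cite{Le80}. Making a perturbation small by a conjugacy and concluding by Baire's theorem go back to Anosov--Katok \cite{AK70} and Fathi--Herman \cite{FH77}. Conjugacies along wandering orbits were used in the $C^1$ topology in \cite{BCW09}. The proof of Theorem~\ref{t2} uses a crosscut argument of the kind found in \cite{Ma81,KLN15}, and the quadrilaterals of \cite{RRTU11,BCS22}.

\section{Preliminaries}

Throughout, $M$ is a closed connected surface. Diffeomorphisms are $C^\infty$ except in Section~\ref{s.t2}. We call $f$ \emph{transitive} if some forward orbit is dense. It is \emph{topologically mixing} if, for all nonempty open sets $U$ and $V$, we have $f^n(U)\cap V\ne\emptyset$ for all large $n$.

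The \emph{homoclinic class} of a saddle orbit $\cO$ is the closure of the union of the saddle orbits homoclinically related to $\cO$. A \emph{hyperbolic SRB measure} is an ergodic probability with one positive and one negative exponent, whose conditional measures on unstable manifolds are absolutely continuous.

The following facts are used only for the two corollaries. The first three are from \cite[Section 1]{BCS22}.
\begin{enumerate}
\item[(F1)] A mixing $C^\infty$ diffeomorphism of $M$ with positive entropy has a unique measure of maximal entropy, and this measure is Bernoulli.
\item[(F2)] A homoclinic class with positive entropy of a $C^\infty$ diffeomorphism of $M$ carries a unique measure of maximal entropy. Its support is the whole class.
\item[(F3)] The support of a hyperbolic SRB measure $\mu$ of a $C^2$ diffeomorphism of $M$ is the homoclinic class of a saddle orbit $\cO$. Moreover, $W^u(x)$ meets $W^s(\cO)$ transversally for $\mu$-almost every $x$.
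\item[(F4)] For such a measure the conditional densities are positive \cite[Corollary 6.1.4]{LY85}. Hence $W^u(x)\subset\supp\mu$ for $\mu$-almost every $x$.
\end{enumerate}

We now introduce the flat segments. Given $A>0$, let $a$ and $b$ be the odd functions determined by
\begin{equation}\label{eq.ab}
a(x)=0\ \ (0\le x\le A),\qquad a(x)=e^{-1/(x-A)}\ \ (x>A),\qquad b(y)=y^2e^{-1/y}\ \ (y>0).
\end{equation}
Put $X_0=a(x)\partial_x-b(y)\partial_y$. On each half-plane $\pm y>0$ we also use the coordinate $t=e^{1/|y|}$, in which
\[
X_0=a(x)\partial_x+\partial_t .
\]

\begin{definition}
An arc $F^+\subset M$ is an \emph{attracting trap} of $f$ if, in some chart, $F^+=[-A,A]\times\{0\}$ and $f$ is the time-one map of $X_0$ near $F^+$. For small $\rho>0$ we set
\[
R^+_\rho=\{|x|\le A,\ 0<|y|\le\rho\}.
\]
The \emph{sides} of $R_\rho^+$ are the four arcs on which $|x|=A$. The \emph{basin} $B^+=B^+(f)$ is the set of points outside $F^+$ whose forward orbit converges to a point of $F^+$ other than an endpoint.

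A \emph{repelling trap} $F^-$ is an attracting trap of $f^{-1}$. The corresponding sets are written $R^-_\rho$ and $B^-$.
\end{definition}

On $R^+_\rho$ we have $f(x,t)=(x,t+1)$, and $B^+=\bigcup_n f^{-n}(\operatorname{int}R^+_\rho)$. So $B^+$ is open and invariant, and the forward iterates of a compact subset of $B^+$ tend uniformly to $F^+$. The basins contain no recurrent point. Hence they have measure zero for every invariant probability.

\begin{definition}
Let $f$ have an attracting trap $F^+$, a repelling trap $F^-$ disjoint from it, and a hyperbolic saddle fixed point $q$. We call $f$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $B^+\cap B^-$ is dense in $M$.
\item[(A2)] For small $\rho$, the sides of $R^+_\rho$ lie in $\overline{W^s(q)}$ and the sides of $R^-_\rho$ lie in $\overline{W^u(q)}$.
\item[(A3)] Let $v\in B^+\cap B^-$ and let $\rho$ be small. For all large $n$, a path in $R^+_\rho\cap B^-$ joins $f^n(v)$ to a side of $R_\rho^+$, and a path in $R^-_\rho\cap B^+$ joins $f^{-n}(v)$ to a side of $R^-_\rho$.
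\end{enumerate}
\end{definition}

The definition is symmetric under $f\mapsto f^{-1}$. Admissibility is preserved when we conjugate by a diffeomorphism equal to the identity near $F^+\cup F^-\cup\{q\}$. All our perturbations keep $F^\pm$, their charts and $q$.

Finally, fix a smooth even function $\chi:\RR\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. The function $1-\chi$ is nonnegative with bounded second derivative, so there is $C_0$ with $(\chi')^2\le C_0(1-\chi)$.

\section{Traps with Dense Basins}

The goal of this section is the following.

\begin{proposition}\label{p.model}
There is an admissible diffeomorphism $f_0$ of $M$ with a compact invariant set $\Lambda$ of positive entropy, disjoint from the traps.
\end{proposition}

We begin with a local modification of a linear saddle. Fix $\nu>0$ and $0<\kappa<1$, and choose $0<\theta<\frac14$ with $C_0\theta^2\le\kappa^2$. Let $\eps>0$. Let $a,b$ be smooth odd nondecreasing functions with $a(x)=\nu x$ for $|x|\ge\theta\eps$ and $b(y)=\nu y$ for $|y|\ge\theta^2\eps$. Define $X=\alpha\,\partial_x-\beta\,\partial_y$ by
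\begin{equation}\label{eq.X}
\alpha=\nu x+\chi\Big(\frac y\eps\Big)\big(a(x)-\nu x\big),\qquad
\beta=\nu y+\chi\Big(\frac x{2\theta\eps}\Big)\big(b(y)-\nu y\big).
\end{equation}
This field is odd. It equals $\nu(x\partial_x-y\partial_y)$ outside $[-\eps,\eps]^2$, and it equals $a(x)\partial_x-b(y)\partial_y$ on $[-\theta\eps,\theta\eps]\times[-\eps/2,\eps/2]$.

\begin{lemma}\label{l.form}
The field $X$ satisfies
\begin{equation}\label{eq.cone}
\alpha_x\ge0,\qquad\beta_y\ge0,\qquad(|\alpha_y|+|\beta_x|)^2\le\kappa^2\alpha_x\beta_y .
\end{equation}
For any field satisfying \eqref{eq.cone}, the form $\Phi(u)=\kappa^2u_1^2-u_2^2$ is nondecreasing along the linearized flow.
\end{lemma}

\begin{proof}
We have $\alpha_x\ge\nu(1-\chi(y/\eps))$ and $\beta_y\ge\nu(1-\chi(x/2\theta\eps))$. By monotonicity, $|a(x)-\nu x|\le\nu\theta\eps$ and $|b(y)-\nu y|\le\nu\theta^2\eps$.

Where $\alpha_y\neq0$ we have $|y|>\eps/2$. There $\beta_x=0$ and $\beta_y=\nu$, so
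\[
\alpha_y^2\le C_0\big(1-\chi(y/\eps)\big)\nu^2\theta^2\le\kappa^2\alpha_x\beta_y .
\]
Where $\beta_x\ne0$ we have $|x|>\theta\eps$. There $\alpha_y=0$ and $\alpha_x=\nu$, and the same computation bounds $\beta_x^2$. This proves \eqref{eq.cone}.

The linearized equations are $\dot u_1=\alpha_xu_1+\alpha_yu_2$ and $\dot u_2=-\beta_xu_1-\beta_yu_2$. Therefore
\begin{equation}\label{eq.dPhi}
\dot\Phi=2\kappa^2\alpha_xu_1^2+2\beta_yu_2^2+2(\kappa^2\alpha_y+\beta_x)u_1u_2\ \ge\ \kappa^2\alpha_xu_1^2+\beta_yu_2^2\ \ge\ 0,
\end{equation}
because $2\kappa\sqrt{\alpha_x\beta_y}\,|u_1u_2|\le\kappa^2\alpha_xu_1^2+\beta_yu_2^2$.
\end{proof}

Condition \eqref{eq.cone} is unchanged if we exchange $x$ with $y$ and reverse time. We call this operation the \emph{reversal}.

\begin{proof}[Proof of Proposition~\ref{p.model}]
We first build a map $g$ of the torus, and then transfer it to $M$.

\medskip\noindent\emph{Step 1: the map $g$.}
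Let $L=\left(\begin{smallmatrix}13&8\\8&5\end{smallmatrix}\right)$ act on $\TT^2$, and let $e^{\pm\nu}$ be its eigenvalues. It has sixteen fixed points. Four of them form the set $Z=\{z:z=-z\}$. Among the others choose three distinct pairs $\pm p_+$, $\pm p_-$, $\pm q$, and put $\mathcal P=Z\cup\{\pm p_+,\pm p_-\}$.

At each fixed point we use Euclidean coordinates in which $L(x,y)=(e^\nu x,e^{-\nu}y)$. Fix $\rho_0$ such that the squares $[-e^\nu\rho_0,e^\nu\rho_0]^2$ around the fixed points are embedded and disjoint. We make three choices that depend only on $L$.
\begin{enumerate}
\item[(a)] Let $J=\{0\}\times[\rho_0/2,\rho_0]$ in the chart at $p_+$. The horizontal foliation is minimal, so there is $T$ such that every horizontal segment of length $T$ meets the middle third of $J$. Take $\kappa<1$ with $\kappa T<|J|/3$. Then every curve with slope at most $\kappa$ and horizontal extent at least $T$ meets $J$. We take $\kappa$ so small that the reversed statement also holds at $p_-$.
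\item[(b)] In the square $[-\rho_0,\rho_0]^2$ at $p_+$, choose two short vertical segments $I_\pm\subset W^s_L(q)$ that cross the half-axes $\{\pm x>0,\ y=0\}$. Choose the reversed objects, inside $W^u_L(q)$, at $p_-$.
\item[(c)] Choose a horseshoe $\Lambda_0$ of $L$ disjoint from $\mathcal P$.
\end{enumerate}
For $p\in\mathcal P$ let $\Delta_p$ be the square $[-e^\nu\eps,e^\nu\eps]^2$ at $p$. Take $\eps<e^{-\nu}\rho_0/2$ so small that these squares miss $\Lambda_0$, the forward $L$-orbits of $I_\pm$, and the backward $L$-orbits of the reversed segments.

In each $\Delta_p$ we replace $L$ by the time-one map of a vector field, as follows.
\begin{itemize}
\item At $\pm p_+$ we use \eqref{eq.X} with $A=\theta\eps/2$. We take $a$ and $b$ to agree with \eqref{eq.ab} near $[-A,A]$ and near $0$, respectively. Thus $a>0$ on $(A,\infty)$ and $b>0$ on $(0,\infty)$.
\item At $\pm p_-$ we use the reversal of that field.
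\item At the points of $Z$ we use \eqref{eq.X} with $a,b>0$ on $(0,\infty)$. Their germs at $0$ will be chosen in Step 5.
\end{itemize}
Outside $\Delta_p$ these time-one maps are linear. So we obtain a diffeomorphism $g$ of $\TT^2$, and it commutes with $z\mapsto-z$. It has two attracting traps and two repelling traps. In Steps 2--4, $B^+$ and $B^-$ denote the unions of the corresponding two basins. Note that $J\subset B^+$ and $I_\pm\subset W^s_g(q)$.

By Lemma~\ref{l.form},
\begin{equation}\label{eq.grow}
\Phi(Dg\,u)\ge\Phi(u)\ \text{ everywhere},\qquad\Phi(Dg\,u)\ge e^{2\nu}\Phi(u)\ \text{ outside }\textstyle\bigcup_p\Delta_p .
\end{equation}
In particular, the forward iterates of a horizontal segment have slope at most $\kappa$. We now prove one half of each of (A1)--(A3). The other half follows by reversal.

\medskip\noindent\emph{Step 2: $B^+$ is dense.}
Suppose that a forward orbit eventually stays in $\bigcup_p\Delta_p$. Then it eventually stays in a single $\Delta_p$. There $|x|$ is nondecreasing and $|y|$ is nonincreasing along the flow, so the orbit converges to a zero of the field. If $p\ne\pm p_+$, all zeros have $x=0$, so the orbit eventually lies on the line $x=0$. If $p=\pm p_+$, the orbit lies in $B^+$, or in a trap, or eventually on the lines $|x|=A$. Hence, apart from a countable union $E$ of smooth arcs, every point not in $B^+$ has infinitely many forward iterates outside $\bigcup_p\Delta_p$.

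Suppose that a nonempty open set $V$ misses $B^+$. By Fubini's theorem, $V$ contains a horizontal segment $\gamma$ almost all of whose points lie outside $E$. By \eqref{eq.grow} and monotone convergence,
\[
\int\sqrt{\Phi(Dg^n\,\gamma')}\longrightarrow\infty .
\]
So the horizontal extent of $g^n(\gamma)$ tends to infinity. By (a), this curve eventually meets $J\subset B^+$, a contradiction.

\medskip\noindent\emph{Step 3: the sides.}
In the chart at $p_+$, consider a segment $\gamma=[A,A+\delta]\times\{y\}$ with $\delta>0$ and $|y|$ small. Let it flow under $X$ in the plane. Its left end stays on the line $x=A$, the first coordinate of its right end tends to infinity, and the second coordinate tends to zero uniformly on $\gamma$. So for large $n$ its time-$n$ image meets $I_+$.

Up to time $n$, the trajectory leading to this intersection stays in $[-\rho_0,\rho_0]^2$, where $g$ is the time-one map of $X$. Thus $\gamma$ meets $W^s_g(q)$. Since $\delta$ is arbitrary, $(A,y)\in\overline{W^s_g(q)}$. For $x=-A$ we use $I_-$.

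\medskip\noindent\emph{Step 4: the paths.}
Let $v\in B^+\cap B^-$. For large $m$, the point $g^{-m}(v)$ is joined to a repelling trap by a horizontal segment that lies in $B^-$, except for its fixed endpoint. Applying $g^{m+n}$, we get a curve with slope at most $\kappa$ from $g^n(v)$ to that trap. It lies in $B^-$, except for the same endpoint.

For large $n$, the point $g^n(v)$ lies in $\{|x|<A,\ |y|<\eps/4\}$ in the chart at $p_+$ or $-p_+$. Follow the curve from this point. It must leave the box $\Pi=\{|x|\le A,\ |y|\le\eps/2\}$. Since $2A<\eps/4$, it first does so through $|x|=A$. It does not meet the segment $y=0$ of $\Pi$, which consists of fixed points. On $\Pi$ the field is $-b(y)\partial_y$. So all large iterates of this arc lie in $R^+_\rho\cap B^-$ and end on a side.

\medskip\noindent\emph{Step 5: passage to $M$.}
Choose a compact nowhere dense set $N\subset M$ whose complement is an open disc with three punctures. This complement is diffeomorphic to $(\TT^2\setminus Z)/\pm$. Fix a corresponding double covering $\pi:\TT^2\setminus Z\to M\setminus N$. Define $f_0$ by $f_0\circ\pi=\pi\circ g$ on $M\setminus N$, and let $f_0$ be the identity on $N$.

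Fix a finite atlas of $M$. On the annulus $\frac1{n+1}\le|z|\le\frac1n$ around a point of $Z$, we have $\|\pi_*X\|_{C^n}\le C_n\|X\|_{C^n}$, where $C_n$ depends only on $\pi$ and $n$. Choose the germs of $a$ and $b$ at $Z$ so flat that, for all large $n$, their derivatives of order at most $n$ are bounded by $1/(nC_n)$ on $[-\frac1n,\frac1n]$. Steps 1--4 hold for any such choice.

Then all derivatives of $\pi_*X$ tend to zero at $N$. So $\pi_*X$ extends by zero to a smooth field near $N$, and $f_0$ is its time-one map there. Hence $f_0$ is a $C^\infty$ diffeomorphism. Each pair of traps projects to a single trap, and Steps 2--4 give (A1)--(A3) for the saddle $\pi(q)$. Finally, $\Lambda=\pi(\Lambda_0)$ is a finite-to-one factor of a horseshoe, so it has positive entropy.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

We first show that a perturbation supported in a wandering part of $B^-$ is harmless, however large it is.

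\begin{lemma}\label{l.harmless}
Let $f$ be admissible, and let $Q\subset B^-(f)$ be a compact set with pairwise disjoint iterates. Let $P$ be a diffeomorphism supported in $Q$, and put $f'=P\circ f$. Then $f'$ is admissible, and
\[
B^-(f')=B^-(f),\qquad B^+(f')\cup B^-(f')=B^+(f)\cup B^-(f).
\]
\end{lemma}

\begin{proof}
The maps $f$ and $f'$ agree outside the compact set $f^{-1}(Q)\subset B^-(f)$. In particular they agree near the traps and near $q$. A backward $f'$-orbit that starts in $B^-(f)$ meets $Q$ at most once, and afterwards it is a backward $f$-orbit in $B^-(f)$. Orbits outside $B^-(f)$ are unchanged. Hence $B^-$ and $W^u(q)$ are the same for the two maps.

Define $h=f^{-n}P^{-1}f^n$ on $f^{-n}(Q)$ for each $n\ge1$, and let $h$ be the identity elsewhere. These sets are disjoint and accumulate only on $F^-$. So $h$ is a bijection of $M$ and a diffeomorphism of $M\setminus F^-$. It is the identity outside $B^-$. Checking separately on $f^{-1}(Q)$, on $f^{-n}(Q)$ for $n\geq2$, and elsewhere, we find
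\[
f'\circ h=h\circ f .
\]
For each $z$ and all large $n$, the map $h$ fixes $f^n(z)$, so $(f')^n(h(z))=f^n(z)$. It follows that
\[
B^+(f')=h(B^+(f)),\qquad W^s_{f'}(q)=h(W^s_f(q)).
\]
This gives (A1) and the identity for $B^+\cup B^-$.

For small $\rho$, the set $R^+_\rho$ is forward invariant and misses $Q$. So $h$ is the identity on it, and (A2) follows. The forward half of (A3) holds for $h(v)$ with the same paths as for $v$.

For the backward half, let $\rho$ be given. Choose $\rho'<\rho$ such that every set $f^{-n}(Q)$, $n\geq1$, that meets $R^-_{\rho'}$ is contained in $R^-_\rho$. Then $h(R^-_{\rho'})\subset R^-_\rho$, and $h$ fixes the sides. So $h$ maps the paths for $f$, $v$ and $\rho'$ to the required paths for $f'$, $h(v)$ and $\rho$.
\end{proof}

The next lemma is the main step. Deep inside a trap, a perturbation that moves an orbit by a definite amount can be made $C^\infty$-small by a conjugacy.

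\begin{lemma}\label{l.push}
Let $f$ be admissible. Let $\sigma\subset R^+_\rho\cap B^-$ be a nondegenerate straight segment, in the coordinates $(x,t)$, from $v_0$ to $v_1$. Assume that one of the following holds:
\begin{itemize}
\item $\sigma$ is not vertical and does not meet the sides;
\item $\sigma$ is horizontal and meets the sides only at $v_1$.
\end{itemize}
Then for every large $n$ there are diffeomorphisms $P_n$ and $H_n$ with these properties.
\begin{enumerate}
\item $P_n$ is supported in a compact set $Q_n\subset B^-$ with pairwise disjoint iterates, and $P_n(f^n(v_0))=f^n(v_1)$.
\item The set $Q_n\cup\supp H_n$ is disjoint from $F^+$ and tends to $F^+$ as $n\to\infty$.
\end{enumerate}
For any given $r\ge1$, they can be chosen so that $H_n\circ P_n\circ f\circ H_n^{-1}\to f$ in the $C^r$ topology.
\end{lemma}

\begin{proof}
\emph{Reductions.} Let $k_\tau$ be the flow of $-b(y)\partial_y$, and let $\psi$ be a smooth function with compact support in $(-A,A)$. The change of coordinates
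\[
(x,y)\mapsto(x,k_{-\psi(x)}(y))
\]
is smooth near $F^+$. It preserves $X_0$, because $a\psi'=0$, and it reads $(x,t)\mapsto(x,t-\psi(x))$. After such a change we may assume that $\sigma$ is horizontal. We may also replace $\sigma$ by a forward iterate, and use the symmetries $x\mapsto-x$ and $y\mapsto-y$. So let
\[
\sigma=[x_0,x_1]\times\{t_0\}\subset\{y>0\},\qquad -A<x_0<x_1\le A,\qquad v_i=(x_i,t_0),
\]
with $t_0$ large.

The iterates of $\sigma$ are pairwise disjoint, and the backward iterates of a compact neighbourhood of $\sigma$ tend to $F^-$. So for some small $\eta>0$, with $x_0-\eta>-A$, the rectangle
\[
O=[x_0-\eta,x_1+\eta]\times[t_0-\eta,t_0+\eta]
\]
lies in $B^-$ and has pairwise disjoint iterates.

\medskip\noindent\emph{Construction.} For large $n$ put
\[
t_*=t_0+n,\qquad s=\log t_*,\qquad\delta=s^{-2},\qquad I=[x_0-\eta,x_1+\delta],\qquad Q_n=I\times[t_*-\eta,t_*+\eta].
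\]
The backward flow of $a\partial_x$ maps $I$ into itself, so $Q_n\subset f^n(O)$. Hence $Q_n$ lies in $B^-$ and has pairwise disjoint iterates.

Fix smooth functions $\zeta_\pm:\RR\to[0,1]$ as follows. The function $\zeta_-$ is $0$ on $(-\infty,x_0-\eta]$ and $1$ on $[x_0,\infty)$. The function $\zeta_+$ is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Set
\[
\zeta(x)=\zeta_-(x)\,\zeta_+\Big(\frac{x-x_1}{\delta}\Big),\qquad Y=-(x-x_1)\zeta(x)\,\partial_x .
\]
Let $\phi^\tau$ be the flow of $Y$. It is supported in $I$ and fixes $x_1$, and $\phi^\tau(x_0)=x_1-(x_1-x_0)e^{-\tau}$ for $\tau\ge0$. Define
\begin{align*}
H_n(x,t)&=\big(\phi^{\tau(t)}(x),\,t\big),\qquad\text{where }\ \tau(t)=(r+1)\,s\,\chi(\log t-s),\\
K_n(x,t)&=\Big(x+(x_1-x_0)\,e^{-(r+1)s}\,\zeta(x)\,\chi\Big(\frac{t-t_*}{\eta}\Big),\ t\Big),\\
P_n&=H_n^{-1}\circ K_n\circ H_n .
\end{align*}
We will see that $K_n$ is $C^r$-close to the identity, so it is a diffeomorphism. It is supported in $Q_n$, and $H_n(Q_n)=Q_n$. So $P_n$ is supported in $Q_n$.

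The map $H_n$ sends $(x_0,t_*)$ to $(x_1-(x_1-x_0)e^{-(r+1)s},t_*)$. Then $K_n$ sends this point to $(x_1,t_*)$, which $H_n$ fixes. This proves (1). All the maps are supported in
\[
\Sigma_n=I\times\{s-1\le1/y\le s+1\},
\]
which proves (2).

\medskip\noindent\emph{Estimates.} We have
\[
H_nP_nfH_n^{-1}=K_n\circ(H_nfH_n^{-1}).
\]
We estimate the two factors in the smooth coordinates $(x,y)$. Below, $C$ denotes constants independent of $n$. On $\Sigma_n$, for $j\le r+1$,
\[
|\partial_y^j(1/y)|\le Cs^{j+1},\qquad|\partial_y^jt|\le Cs^{2j}e^s,\qquad|\zeta^{(j)}|\le Cs^{2j}.
\]
Hence
\[
\|K_n-\mathrm{id}\|_{C^r}\le Cs^Ce^{-(r+1)s}e^{rs}\longrightarrow0 .
\]

Near $F^+$, the map $H_nfH_n^{-1}$ is the time-one map of $(H_n)_*X_0$. Elsewhere it equals $f$. So it is enough to show that the field
\begin{equation}\label{eq.diff}
(H_n)_*X_0-X_0=\tau'(t)\,Y+\Big((\phi^{\tau(t)})_*(a\partial_x)-a\partial_x\Big),
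\end{equation}
which is supported in $\Sigma_n$, tends to zero in $C^r$.

Since $\tau'(t)=(r+1)s\,\chi'(1/y-s)\,e^{-1/y}$, the first term has $C^r$ norm at most $Cs^Ce^{-s}$.

For the second term, note that $\|Y\|_{C^1}\le C$, because $|x-x_1|\le\delta$ wherever the factor $\zeta_+$ varies. Also $\|Y\|_{C^{r+1}}\le Cs^C$ and $|\tau|\le(r+1)s$. Apply Gronwall's inequality to the successive variational equations. It shows that the derivatives of order at most $r+1$ of $(x,y)\mapsto\phi^{\pm\tau(t)}(x)$ are bounded by $e^{Cs}$.

On the other hand $I\subset[-A,A+\delta]$, so \eqref{eq.ab} gives
\[
\|a|_I\|_{C^r}\le Ce^{-1/(2\delta)}=Ce^{-s^2/2}.
\]
As $\phi^\tau(I)=I$, the second term of \eqref{eq.diff} has $C^r$ norm at most $Ce^{Cs-s^2/2}$. Both terms tend to zero.
\end{proof}

Combining the two lemmas gives a $C^\infty$ connecting lemma for admissible maps.

\begin{proposition}\label{p.connect}
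Let $f$ be admissible and let $V$ be a nonempty open set. Let $W$ be a neighbourhood of $F^+$, and let $\mathcal N$ be an open $C^\infty$ neighbourhood of $f$. Then there is an admissible $f'\in\mathcal N$ with $W^s_{f'}(q)\cap V\ne\emptyset$ and
\begin{equation}\label{eq.same}
f'=f\ \text{ outside }W,\qquad\big(B^+(f')\cup B^-(f')\big)\setminus W=\big(B^+(f)\cup B^-(f)\big)\setminus W .
\end{equation}
\end{proposition}

\begin{proof}
By (A1) we can pick $v\in V\cap B^+\cap B^-$. Shrink $W$ so that it misses $v$, $q$ and $F^-$. By (A3), some iterate $v_0=f^m(v)$ in the interior of $R_\rho^+$ is joined to a side by a path in $R^+_\rho\cap B^-$. We stop the path when it first meets a side. Since $B^-$ is open, we may replace the path by a polygonal line with vertices $v_0,\dots,v_k$, where $v_k$ is on a side and every edge is as in Lemma~\ref{l.push}.

We construct admissible maps $f^{(0)}=f,f^{(1)},\dots,f^{(k)}$ in $\mathcal N$ that satisfy \eqref{eq.same} and the following two conditions.
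\begin{enumerate}
\item[(i)] In some neighbourhood of $F^+$, the map $f^{(j)}$ equals $f$ and the set $B^-(f^{(j)})$ equals $B^-(f)$.
\item[(ii)] $(f^{(j)})^{m+n}(v)=f^n(v_j)$ for all large $n$.
\end{enumerate}

Suppose that $f^{(j)}$ is given, with $j<k$. By (i), Lemma~\ref{l.push} applies to $f^{(j)}$ and to a large iterate of the edge $[v_j,v_{j+1}]$. Taking $r$ large, and then $n$ large, we get
\[
f^{(j+1)}=H\circ P\circ f^{(j)}\circ H^{-1}\in\mathcal N,
\]
with $H$ and $P$ supported as close to $F^+$ as we wish.

By Lemma~\ref{l.harmless}, the map $f^{(j+1)}$ is admissible, and its sets $B^-$ and $B^+\cup B^-$ are the images under $H$ of those of $f^{(j)}$. Since $H$ is the identity outside $W$ and near $F^+$, we get \eqref{eq.same} and (i).

The orbit of $v$ under $P\circ f^{(j)}$ visits the support of $P$ exactly once. At that moment it jumps from an iterate of $v_j$ to the corresponding iterate of $v_{j+1}$. Since $H$ fixes $v$ and all points close enough to $F^+$, we get (ii).

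Put $f'=f^{(k)}$. By (ii), the large iterates of $v$ lie on a side. By (A2), $v\in\overline{W^s_{f'}(q)}$, so $W^s_{f'}(q)$ meets $V$.
\end{proof}

Applied to $f^{-1}$, the proposition gives the same statement for $W^u(q)$, with $W$ a neighbourhood of $F^-$.

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $f_0$ and $\Lambda$ from Proposition~\ref{p.model}. Any two smoothly embedded closed discs in $M$ are related by a diffeomorphism of $M$. After a conjugacy we may therefore assume that $D\subset B^+(f_0)$. Fix a compact neighbourhood $U_0$ of $\Lambda\cup\{q\}$ disjoint from the traps.

Let $\mathcal A$ be the set of admissible maps $f$ with $f=f_0$ on $U_0$ and $D\subset B^+(f)\cup B^-(f)$. Its closure $\overline{\mathcal A}$ in $\mathrm{Diff}^\infty(M)$ is a nonempty Baire space. Every $f\in\overline{\mathcal A}$ equals $f_0$ on $U_0$. So it has positive entropy, and it has the saddle $q$ with the same local invariant manifolds.

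For a nonempty open set $V$, consider
\[
\mathcal S_V=\{f\in\overline{\mathcal A}:W^s_f(q)\cap V\ne\emptyset\},\qquad
\mathcal U_V=\{f\in\overline{\mathcal A}:W^u_f(q)\cap V\ne\emptyset\}.
\]
These sets are open in $\overline{\mathcal A}$. They are dense by Proposition~\ref{p.connect}, applied with $W$ so small that it stays away from $D\cup U_0$.

For $k\ge1$, consider
\[
\mathcal M_k=\{f\in\overline{\mathcal A}:\mu(D)<1/k\text{ for every $f$-invariant probability }\mu\}.
\]
This set contains $\mathcal A$, because the basins have measure zero for all invariant probabilities. It is also open. Indeed, suppose that $f_i\to f$ and that $\mu_i$ is $f_i$-invariant with $\mu_i(D)\ge1/k$. Any weak$^*$ limit $\mu$ of the $\mu_i$ is $f$-invariant, and $\mu(D)\ge1/k$ because $D$ is closed.

By Baire's theorem, a dense set of maps $f\in\overline{\mathcal A}$ lies in every $\mathcal M_k$, and in $\mathcal S_V\cap\mathcal U_V$ for every $V$ in a countable basis. For such $f$, every invariant probability gives $D$ measure zero, and both invariant manifolds of the fixed point $q$ are dense.

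Let $V$ and $V'$ be nonempty open sets. Choose an arc in $V$ that crosses $W^s(q)$ transversally, and a point of $W^u(q)$ in $V'$. By the inclination lemma, all large iterates of the arc meet $V'$. So $f$ is topologically mixing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
The set $\bigcup_{n\in\mathbb Z}f^n(\operatorname{int}D)$ is open, and it is dense by transitivity. It has measure zero for every invariant probability. So its complement is compact and nowhere dense, and contains all supports and all periodic points.

The measure of maximal entropy is unique and Bernoulli by (F1). It is hyperbolic by Ruelle's inequality, so it has the nonuniform specification property by \cite[Theorem 1.2]{OT11}.
\end{proof}

\begin{remark}\label{r.anosov}
If $M=\TT^2$, we may perform the surgery only at $p_+$ and $p_-$, omit Step 5, and take $f_0=g$. Replace each field $X$ by
\[
(1-\lambda)X+\lambda\nu(x\partial_x-y\partial_y),\qquad 0<\lambda<1.
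\]
Condition \eqref{eq.cone} still holds, and now $\alpha_x,\beta_y\ge\lambda\nu$. By \eqref{eq.dPhi}, the derivative of the resulting map strictly increases $\Phi$ on nonzero vectors, so this map is Anosov \cite{Le80}. Thus $g$ is a $C^\infty$ limit of Anosov diffeomorphisms. The proof above gives examples arbitrarily close to $g$, for any disc $D\subset B^+(g)$.
\end{remark}

\section{Proof of Theorem~\ref{t2}}\label{s.t2}

Since $f$ is transitive, its recurrent points are dense. A recurrent point of $f$ is recurrent for every power of $f$. So no power of $f$ has a nonempty wandering open set.

\begin{proof}[Proof of Theorem~\ref{t2}]
It is enough to treat $W^u(\cO)$. The set $K=\overline{W^u(\cO)}$ is compact and invariant, and it has finitely many connected components. Suppose that $G=M\setminus K$ is nonempty. By transitivity, $G$ is dense and its components form a single orbit. They are not wandering, so there are finitely many of them.

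Fix $p\in\cO$. By the inclination lemma, some branch $\Gamma$ of $W^s(p)\setminus\{p\}$ meets $W^u(p)$ transversally at a point $z$. Let $g$ be a positive power of $f$ that fixes $p$, the branch $\Gamma$, and each component of $G$.

\medskip\noindent\emph{Claim: $\Gamma$ does not meet $G$.}
Suppose it does, and let $\sigma$ be a component of $\Gamma\cap G$ in the topology of the curve $\Gamma$. The points $g^j(z)$, $j\in\mathbb Z$, lie in $K$ and cut $\Gamma$ into compact arcs. So $\sigma$ is an open subarc of one of these arcs, with both ends in $K$. It is properly embedded in a component $G_0$ of $G$. The arcs $g^j(\sigma)$ are pairwise disjoint, and they shrink to $p$ as $j\to+\infty$.

By duality, $H_1(G;\mathbb Z/2)\cong\check H^1(M,K;\mathbb Z/2)$. This group is finite, by the exact sequence of the pair, because $K$ has finitely many components. Choose finitely many loops in $G$ that generate it. For large $j$, the arc $g^j(\sigma)$ misses these loops. So its intersection number modulo $2$ with every loop in $G$ is zero, and it separates $G_0$. Hence $\sigma$ separates $G_0$ as well. Let $U$ and $U'$ be the two components of $G_0\setminus\sigma$. Each has frontier $\sigma$ in $G_0$.

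We cannot have $g^n(U)\subset U$ for any $n\ge1$. Indeed, $g^n(\sigma)$ misses $\sigma$, so this would give $g^n(U\cup\sigma)\subset U$. The set $U\setminus g^n(U\cup\sigma)$ would then be open and wandering for $g^n$. It would be nonempty, because $g^n(U\cup\sigma)$ is closed in $G_0$ and $U$ is not. In the same way, $g^n(U')\subset U'$ is impossible.

For $n\ge1$, the arcs $\sigma$ and $g^n(\sigma)$ are disjoint. So one of the sets $U,U'$ is disjoint from one of the sets $g^n(U),g^n(U')$. By the previous paragraph, only two cases remain:
\[
g^n(U)\subset U'\qquad\text{or}\qquad g^n(U')\subset U .
\]
Choose $n\ge1$ with $g^n(U)\cap U\ne\emptyset$, and $m\ge1$ with $g^m(U')\cap U'\neq\emptyset$. Then $g^n(U')\subset U$ and $g^m(U)\subset U'$. This gives $g^{n+m}(U)\subset U$, which we have excluded. The claim follows.

\medskip
By the inclination lemma, $\Gamma$ contains infinitely many disjoint segments that converge in the $C^1$ topology to the local stable manifold of $p$. Likewise, $W^u(p)$ contains infinitely many disjoint segments that converge to the local unstable manifold. These segments form a grid near $p$. So there are infinitely many disjoint open quadrilaterals whose boundaries lie in $\Gamma\cup W^u(p)$.

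By the claim, these boundaries miss $G$. Since $G$ is dense, each quadrilateral contains a component of $G$. But $G$ has finitely many components, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
By (F3), $\supp\mu$ is the homoclinic class of a saddle orbit $\cO$. This class is infinite, so $\cO$ has a transverse homoclinic point. By (F3) and (F4), the compact invariant set $\supp\mu$ contains a curve that crosses $W^s(\cO)$ transversally. By the inclination lemma it contains $W^u(\cO)$. Theorem~\ref{t2} now gives $\supp\mu=M$.

So $M$ is a homoclinic class with positive entropy. If $f$ is $C^\infty$, then (F2) shows that its measure of maximal entropy has full support.

Finally, suppose that $f$ preserves a smooth area with positive entropy. Then the exponents are nonzero on a set of positive area, and the ergodic components of this set are hyperbolic SRB measures \cite{Pe77}.
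\end{proof}

\end{document}
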